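\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\calR}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[A Pieri rule for $GL(m|n)$]{A Pieri rule for all irreducible representations of $GL(m|n)$}
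\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We decompose the tensor product of an arbitrary irreducible representation of $GL(m|n)$ with the maximal atypical representation $S^j$ of highest weight $(j,0,\ldots,0\,|\,0,\ldots,0,n-m-j)$. We give closed formulas for the indecomposable summands, their socles, their Loewy lengths and the layers of a Loewy filtration. As a special case we determine the structure of $S^i\otimes S^j$ for every $GL(n|n)$ and prove the socle conjecture of Heidersdorf and Weissauer.
\end{abstract}

\maketitle

\section{Introduction}

The Pieri rule for $GL(n)$ decomposes $L\otimes \Sym^jV$ for every irreducible representation $L$. For the supergroup $GL(m|n)$ a tensor product of irreducible representations is rarely semisimple, so a fusion rule has to describe the indecomposable summands as well as count them. Such rules are known for covariant representations \cite{BR}\cite{Sergeev} and, through Deligne's category and Khovanov algebras, for mixed tensors \cite{CW}\cite{BS5}\cite{H}. They do not apply to the nontrivial maximal atypical irreducible representations of $GL(n|n)$, none of which is a mixed tensor.

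Heidersdorf and Weissauer \cite{HW} treated the first family of this kind, the representations $S^j=[j,0,\ldots,0]$. Here $[\lambda_1,\ldots,\lambda_n]$ has highest weight $(\lambda_1,\ldots,\lambda_n|-\lambda_n,\ldots,-\lambda_1)$. They determined the structure of $S^i\otimes S^j$ for $n=2$ (for $\mathfrak{psl}(2|2)$ see \cite{GQS}). For general $n$ they computed the summands of lower atypicality and showed that there is one maximal atypical summand if $i\neq j$ and two if $i=j$. The composition factors of these summands remained unknown, and their socle and Loewy length were the subject of a conjecture \cite[Conjecture 8.1]{HW}.

\subsection{The main results} We replace $S^i$ by an arbitrary irreducible representation and $GL(n|n)$ by $GL(m|n)$, $m\geq n\geq1$. For $j\geq0$ put
\[ S^j=L(j,0,\ldots,0\ |\ 0,\ldots,0,n-m-j). \]
If $M$ lies in a block of atypicality $a$, put $h=j-n+a$ and let $X_hM$ be the projection of $S^j\otimes M$ to the block of $Ber^{-1}\otimes M$. We call it the \emph{diagonal part}. All other blocks are governed by the diagram functors $G^t$ of Brundan and Stroppel, even if $M$ is not irreducible.

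\begin{thm}\label{A} For every module $M$ in a block $\Gamma$
\[ S^j\otimes M\ \cong\ X_hM\ \oplus\ \bigoplus_t\binom{\kappa(t)-2}{j-|t|}\,G^tM. \]
Here $t$ runs over the non-diagonal rows of tiles over $\Gamma$, and $|t|$ and $\kappa(t)\geq2$ are the integers defined in section \ref{sec:tiles}. We have $X_hM=0$ if $a=0$ or $h<0$.
\end{thm}

For irreducible $L$ the module $G^tL$ is zero or has irreducible socle, and its Loewy layers are known \cite{BS2}. So it remains to understand $X_hL$. The \emph{reduced diagram} of $L$ is its weight diagram without the crosses and circles, and a \emph{leaf} is an occurrence of $\vee\wedge$ in it. We omit the infinitely many $\wedge$'s at both ends.

\begin{thm}\label{B} Let $L$ be irreducible with $\ell\geq1$ leaves and let $h\geq0$.
\begin{enumerate}
\item $X_hL$ is indecomposable unless the reduced diagram of $L$ has the form $\vee^x\wedge^y\vee^w$ with $x,y,w\geq1$ and $y+w=h+1$. In that case it is the direct sum of an indecomposable module and an irreducible module with reduced diagram $\vee^{x-1}\wedge^{y-1}\vee^{w+1}$.
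\item The Loewy length of $X_hL$ is $2\min(h,\ell-1)+1$. There is a filtration of this length whose layers are semisimple and are given by the cancellation-free formula \eqref{eq:layers}.
\item The socle and the top of $X_hL$ are given by formula \eqref{eq:socle}.
\end{enumerate}
\end{thm}

Twisting and dualizing give the same information for the factors $Ber^r\otimes S^j$ and $Ber^r\otimes(S^j)^\vee$. For the products studied in \cite{HW} the formulas read as follows. We abbreviate $[u,v]=[u,v,0,\ldots,0]$.

\begin{thm}\label{C} Let $m=n\geq2$ and $i\geq j\geq1$. The maximal atypical part of $S^i\otimes S^j$ is $\delta_{ij}[i-1,i-1]\oplus M_{ij}$, where $M_{ij}$ is indecomposable and rigid of Loewy length $3$. The socle and the top of $M_{ij}$ are
\[ [i+j-1,0]\oplus[i+j-2,1]\oplus\ldots\oplus[i,j-1]. \]
Its middle layer is the sum of $\bigoplus_{u=0}^{j}[i+j-u,u]$, of $\bigoplus_{u=0}^{j-1}[i+j-2-u,u]$ and of
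\[ \begin{array}{ll} {[i-2,i-2]} & \text{if } i=j\geq2,\\ {[i+j+1-n,-1,\ldots,-1]} & \text{if } n\leq j+1,\\ {[i+j-1-n,-1,\ldots,-1]} & \text{if } i<n\leq i+j.\end{array} \]
\end{thm}

This proves the statements of \cite[Conjecture 8.1]{HW} on the socle and the Loewy length. It corrects the weight $[i-1,\ldots,i-1,0]$ predicted there for the irreducible summand, which is right only for $n=3$ or $i=1$. We do not obtain a closed rule for two arbitrary irreducible factors.

\subsection{Summary of the proof}

\subsubsection{Step 1: The Koszul complex} As in \cite{HW} we realize $S^j$ inside a mixed tensor. These mixed tensors are the terms of Manin's Koszul complex $\K$ \cite{Manin}, which was used in \cite{DHH} to construct irreducible representations. It has two differentials $\omega$ and $\Delta$, and $S^j$ is the image of $\omega\Delta$. Outside the diagonal block, $\K\otimes M$ is free over the exterior algebra on $\omega$ and $\Delta$.

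\subsubsection{Step 2: Tiles} We write $\K\otimes-$ as a sum of diagram functors. Dividing by the Hilbert series of the exterior algebra gives theorem \ref{A}.

\subsubsection{Step 3: Removing a cup} The diagonal part of $\K\otimes-$ has the shape of Khovanov's cube \cite{Kh} for one strand which crosses all the others. When we remove a cup from the weight diagram, a free summand splits off. This is an analogue for two differentials of the cancellation in \cite{BN}. It gives the Loewy layers and the socle.

\subsubsection{Step 4: Indecomposability} Removing two cups in both orders gives linear relations between the matrix entries of an endomorphism. They leave room for at most one additional summand. We do not use the Duflo-Serganova functor or the Tannaka groups of \cite{HW2}, except that the former enters the proof of a theorem which we quote in lemma \ref{lem:trace}.

\section{The superlinear groups}

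\subsection{Representations} We work over $\CC$. Let $\g=\mathfrak{gl}(m|n)$, let $V$ be the standard representation and put $\delta=m-n$. Let $\calR$ be the category of finite-dimensional representations of $GL(m|n)$ on which $diag(E_m,-E_n)$ acts as the parity automorphism. We write $L(\lambda)$ and $K(\lambda)$ for the irreducible module and the Kac module of highest weight $\lambda$, and $M^\vee$ for the dual of $M$. The twisted duality $^*$ fixes the irreducible modules and is compatible with tensor products. Hence each block component of a tensor product of irreducible modules has isomorphic top and socle.

A morphism is \emph{radical} if none of its components between indecomposable summands is an isomorphism. The radical morphisms form an ideal.

\subsection{Weight diagrams and atypicality} Following \cite{BS4} put
\[ I_\times=\{\lambda_i-i+1\ |\ 1\leq i\leq m\},\qquad I_\circ=\{i-m-\lambda_{m+i}\ |\ 1\leq i\leq n\}. \]
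A vertex of $\Z$ is labelled $\vee$ if it lies in both sets, $\times$ or $\circ$ if it lies only in $I_\times$ or only in $I_\circ$, and $\wedge$ otherwise. The atypicality $a$ is the number of $\vee$'s. Blocks are determined by the positions of the crosses and circles, and different blocks have different central characters \cite{Brundan}.

We view a block as a function $\Gamma:\Z\to\{0,1,2\}$ with value $0$ at the circles, $2$ at the crosses and $1$ at the remaining vertices, which we call \emph{free}. Thus $\sum_i(\Gamma(i)-1)=\delta$. We write $\pr_\Gamma$ for the projection to $\Gamma$. Tensoring with $Ber^{-1}$ moves a diagram one step to the left, so it maps $\Gamma$ to the block $\Gamma^-$ with $\Gamma^-(i)=\Gamma(i+1)$.

We number the free vertices consecutively in such a way that vertices far to the left keep their numbers. This gives the \emph{reduced diagram} $\Z\to\{\vee,\wedge\}$, again denoted $\lambda$. Its \emph{cups} join the $\vee$'s to $\wedge$'s like opening and closing brackets, and the other vertices carry rays. A \emph{leaf} of $\lambda$ is an integer $p$ such that $(p,p+1)$ is a cup.

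The irreducible modules with at most one leaf are the Kostant modules \cite[Introduction]{BS4}. By \cite{H} these are the Berezin twists of the irreducible mixed tensors. In particular this class is closed under $^\vee$.

\subsection{Traces} The next lemma is needed only to split off the irreducible summand in theorem \ref{B}(1).

\begin{lem}\label{lem:trace} Let $L,L'$ be irreducible of the same atypicality and let $S\in\calR$. If $L$ is a direct summand of $S^\vee\otimes L'$, then $L'$ is a direct summand of $S\otimes L$.
\end{lem}

\begin{proof} We use the generalized Kac-Wakimoto conjecture of \cite{GKP}, proved in \cite{Serganova}; see also \cite[Section 3]{Kujawa}. It says that the tensor ideal generated by $L$ contains $L'$ and carries a trace $\mathsf t$ which is cyclic, is compatible with partial traces and satisfies $\mathsf t(1_L)\neq0$. Choose $\tilde g:L\to S^\vee\otimes L'$ and $\tilde f$ with $\tilde f\tilde g=1_L$. Let $g:S\otimes L\to L'$ and $f:L'\to S\otimes L$ be the adjoint maps. The partial trace of $fg$ over $S$ is $\tilde f\tilde g$. Hence $\mathsf t(gf)=\mathsf t(fg)=\mathsf t(1_L)\neq0$, and so $gf\neq0$.
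\end{proof}

\section{Diagram functors}

\subsection{Khovanov algebras} By \cite[Theorem 1.1]{BS4} each block is the module category of a Khovanov algebra. This algebra is positively graded and Koszul. For a graded module $M$ we write $M\langle d\rangle$ for the shift upwards by $d$ and $M^{\geq d}$ for the submodule of elements of degree at least $d$.

Draw the free vertices of $\Gamma$ on an upper line and those of $\Gamma'$ on a lower line. A \emph{matching} $t$ joins them in pairs by non-crossing curves, almost all of them vertical. It consists of \emph{upper arcs}, \emph{lower arcs} and lines, and it is determined by its arcs. It defines an exact graded functor $G^t:\Gamma\to\Gamma'$, which we call a \emph{diagram functor}. We use the following results of Brundan and Stroppel.

\begin{itemize}
\item[(G1)] \cite[Theorems 3.5, 3.6]{BS2} If stacking $u$ on top of $t$ gives the matching $v$ and $c$ circles, then $G^tG^u\cong G^v\otimes(\CC\langle-1\rangle\oplus\CC\langle1\rangle)^{\otimes c}$.
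\item[(G2)] \cite[Theorem 4.5]{BS2} In the Grothendieck group $[G^tK(\lambda)]=\sum_\nu[K(\nu)]$. The sum is over those $\nu$ for which, with $\lambda$ above and $\nu$ below, the ends of each arc have different labels and the ends of each line have equal labels.
\item[(G3)] \cite[Theorem 4.11]{BS2} $G^tL(\lambda)\neq0$ if and only if all upper arcs of $t$ are cups of $\lambda$. It is then a self-dual graded module with irreducible top $L(\nu)\langle-r\rangle$. Here $r$ is the number of lower arcs, and $\nu$ is obtained by carrying the labels of $\lambda$ along the lines and labelling each lower arc $\vee\wedge$. The graded multiplicity of $L(\mu)$ in $G^tL(\lambda)$ is $(q+q^{-1})^c$ if gluing the cup diagram of $\mu$ below $t$ gives the cup diagram of $\lambda$ and $c$ circles. Otherwise it is zero.
\item[(G4)] \cite[Sections 2 and 5]{BS4} We have $V\otimes-\cong\bigoplus_iF_i$ and $V^\vee\otimes-\cong\bigoplus_iE_i$. The functor $F_i$ lowers $\Gamma(i)$ and raises $\Gamma(i+1)$ by one, and $E_i$ does the opposite. Each is the diagram functor of the unique matching which is vertical outside $\{i,i+1\}$, or zero if the target block does not exist.
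\end{itemize}

We call a nonzero graded module $G^tL(\lambda)$ \emph{elementary of rank $r$}.

\begin{lem}\label{lem:elem} An elementary module of rank $r$ is rigid, and its Loewy layers are its graded pieces in the degrees $-r,\ldots,r$. A morphism between elementary modules has no components of negative degree. It is an isomorphism if and only if its component of degree $0$ is nonzero.
\end{lem}

\begin{proof} The first statement follows from (G3) and \cite[Proposition 2.4.1]{BGS}. Consider a nonzero homogeneous map of degree $d$ from a module of rank $r$ to one of rank $r'$. It is nonzero in degree $-r$, and its image contains the piece of degree $r'$. Hence $d\geq|r-r'|$. If $d=0$, the map is nonzero on the top and on the socle, so it is bijective.
\end{proof}

\subsection{The functors $U_I$} Crosses and circles play no role in the construction of the Khovanov algebra or of $G^t$. The numbering of the free vertices therefore identifies all blocks of the same atypicality, and we describe arcs by the numbers of their ends. Let $D_A$ be the diagram functor with the set of upper arcs $A$ and no lower arcs, and let $C_A$ be its mirror image. Every diagram functor has the form $C_BD_A$. By (G3) the functor $D_A$ sends irreducible modules to irreducible modules or to zero, preserves degrees, and distinguishes the irreducible modules which it does not kill.

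For the single arc $(k,k+1)$ we write $D_k$ and $C_k$, and we put $U_k=C_kD_k$. A module in an atypical block is zero if it is killed by all $D_k$. For a finite set $I=\{i_1<\ldots<i_s\}\subset\Z$ put
\[ U_I=U_{i_s}\cdots U_{i_1}. \]
A \emph{run} of $I$ is a maximal interval $[p,b]\subset I$; we call $p$ a \emph{start} and $b$ an \emph{end} of $I$. The matching of $U_I$ has an upper arc $(p,p+1)$ and a lower arc $(b,b+1)$ for every run. Hence $U_IL(\lambda)\neq0$ if and only if all starts of $I$ are leaves of $\lambda$. We then call $I$ \emph{admissible}. The rank of $U_IL(\lambda)$ is the number of runs. Its socle is $L(\nu(I))$, where $\nu(I)$ is obtained from $\lambda$ by replacing, for every run $[p,b]$, the word $\vee\wedge\,\mathsf w$ on the vertices $p,\ldots,b+1$ by $\mathsf w\vee\wedge$.

\subsection{Natural transformations} Natural transformations are not assumed to be homogeneous.

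\begin{lem}\label{lem:nat} Consider nonzero diagram functors between two fixed blocks.
\begin{enumerate}
\item The ring $\End(G^t)$ is local.
\item If $t\neq u$ and $\theta:G^t\to G^u$ is natural, then $\theta_L$ is radical for every irreducible $L$.
\item The $G^t$ induce linearly independent maps on the span of the classes of the Kac modules.
\end{enumerate}
\end{lem}

\begin{proof} Write $G^t=C_BD_A$. Let $L$ be irreducible with $G^tL\neq0$ and put $M=C_AD_AL$. There is a surjection $\varphi:M\to L$, and $D_AM$ is a direct sum of copies of $D_AL$.

(1) Let $\theta\in\End(G^t)$, and let $c_L$ be the unique eigenvalue of $\theta_L$. Every composition factor of $M$ other than $L$ is killed by $D_A$. So $c_L$ is the only eigenvalue of $D_B\theta_M$. On the other hand $D_BG^tC_A$ is a sum of copies of the identity functor of a block. A natural endomorphism of this identity functor acts by the same scalar on all irreducible modules. Hence $c_L$ does not depend on $L$. By exactness $\theta$ is invertible if and only if $c_L\neq0$.

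(2) Write $G^u=C_{B'}D_{A'}$ and suppose that $\theta_L$ is an isomorphism. Then the ranks agree, so $|B|=|B'|$ and $|A|=|A'|$. Since $G^t\varphi$ splits, naturality shows that $G^u\varphi$ splits. Thus $G^uL$ is a summand of $G^uM=C_{B'}D_{A'}C_AD_AL$. Both $A$ and $A'$ consist of cups of the weight of $L$, so an arc in $A\setminus A'$ would survive in this composite as a lower arc. Then all summands of $G^uM$ would have rank greater than $|B'|$. Hence $A=A'$.

Similarly $B$ and $B'$ consist of cups of the weight of the common socle. If $B\neq B'$, then $D_BG^uL$ is a sum of elementary modules of positive rank, whereas $D_BG^tL$ is semisimple and nonzero. Hence $t=u$.

(3) Suppose that there is a nontrivial relation. Among the matchings in it with the fewest arcs choose $t$ such that the sum of the left ends of the arcs is minimal. Let $\lambda$ and $\nu$ have $\vee$'s at these left ends, and put their remaining $\vee$'s at common vertices far to the right. Suppose that $u$ occurs in the relation and that $K(\nu)$ occurs in $G^uK(\lambda)$. By (G2) every arc of $u$ contains the left end of an arc of $t$. By minimality $u$ and $t$ have the same left ends, so $u=t$. This is a contradiction.
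\end{proof}

The Krull-Schmidt-Azumaya theorem now gives the following.

\begin{cor}\label{cor:KS} A direct summand of a finite sum of diagram functors is a sum of diagram functors. It is determined by its effect on the classes of the Kac modules.
\end{cor}

\section{The Koszul complex}

\subsection{Objects with two differentials} Let $\E$ be the exterior algebra on two generators $\omega,\Delta$ and put $N=\omega\Delta$. An \emph{$\E$-object} is a sequence $W=(W_s)_{s\in\Z}$ in $\calR$, zero for $s\ll0$, with anticommuting differentials $\omega:W_s\to W_{s+1}$ and $\Delta:W_s\to W_{s-1}$. It is \emph{free} if it is isomorphic to $\E\otimes P$ for a sequence $P$. In this case
\begin{equation}\label{eq:free} W_s\cong P_{s+1}\oplus2P_s\oplus P_{s-1},\qquad NW_s\cong P_s. \end{equation}
It is \emph{minimal} if $\omega$ is radical. For a sequence $y$ of morphisms $W_s\to W'_s$ put
\[ \tau(y)=[\omega,[\Delta,y]]=Ny+yN-\omega y\Delta+\Delta y\omega. \]
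The maps $\tau(y)$ form an ideal in the category of $\E$-objects. Two $\E$-objects are \emph{stably isomorphic} if they are isomorphic modulo this ideal. Part (1) of the next lemma is a form of Higman's criterion.

\begin{lem}\label{lem:higman}
\begin{enumerate}
\item $W$ is free if and only if $1_W=\tau(y)$ for some $y$.
\item If $W$ is stably isomorphic to a minimal $\E$-object $W'$, then $W$ is the direct sum of $W'$ and a free $\E$-object.
\end{enumerate}
\end{lem}

\begin{proof} (1) On $\E\otimes P$ take for $y$ the map which sends $N\otimes x$ to $1\otimes x$ and is zero on the other three summands. Conversely $1=\tau(y)$ implies $NyN=N$. Put $P=yNW$. The map $\E\otimes P\to W$ is injective, since it is injective on $N\otimes P$. It is surjective, since $W=P+\omega W+\Delta W$.

(2) Let $u:W'\to W$ and $v:W\to W'$ be inverse modulo the ideal. Each term of $\tau(y)$ contains $\omega$, so $1-vu$ is radical and $vu$ is invertible. Hence $W=uW'\oplus\ker v$. The identity of $\ker v$ is a component of $1-uv$, so $\ker v$ is free by (1).
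\end{proof}

\subsection{The complex} The algebra $\Sym(V\oplus\Pi V^\vee)$ is a polynomial superalgebra in variables $x_i,\xi_i$ of opposite parity, $1\leq i\leq m+n$. Coevaluation and contraction give odd invariant operators
\[ \omega=\sum_i\omega^{(i)},\quad\omega^{(i)}=x_i\xi_i,\qquad\Delta=\sum_i\Delta^{(i)},\quad\Delta^{(i)}=\epsilon_i\,\partial_{\xi_i}\partial_{x_i}, \]
where $\epsilon_i=1$ for $i\leq m$ and $\epsilon_i=-1$ otherwise. Both have square zero. The supercommutator $[\omega^{(i)},\Delta^{(i)}]$ acts on the weight space $\mu$ by $\mu_i+\epsilon_i$. Hence $[\omega,\Delta]$ acts in bidegree $(s,s')$ by $s-s'+\delta$. After the obvious parity shifts, the modules
\[ \K_s=\Sym^sV\otimes\Lambda^{s+\delta}V^\vee \]
therefore form an $\E$-object $\K$.

\begin{lem}\label{lem:ber} Both $\ker\omega/\omega\K$ and $(\ker\omega\cap\ker\Delta)/N\K$ are isomorphic to $Ber^{-1}$.
\end{lem}

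\begin{proof} On the weight space $\mu$ we have $\tau(\omega^{(i)}\Delta^{(i)})=(\mu_i+\epsilon_i)^2$. As in lemma \ref{lem:higman} this weight space is a free $\E$-module unless $\mu$ is the weight of $Ber^{-1}$. The remaining weight space is spanned by the product of all odd variables.
\end{proof}

\subsection{Central characters}

\begin{prop}\label{prop:free} Let $M\in\Gamma$ and $\Gamma'\neq\Gamma^-$. Then the $\E$-object $\pr_{\Gamma'}(\K\otimes M)$ is free.
\end{prop}

\begin{proof} Let $\mathcal W$ be the algebra of polynomial differential operators in the $x_i,\xi_i$. Let $H'$ be the span of the $x_i,\partial_{\xi_i}$ and $H''$ the span of the $\xi_i,\partial_{x_i}$. Both spaces are stable under $\g$, $\ad\omega$ and $\ad\Delta$, and $\ad[\omega,\Delta]$ acts on them by $1$ and $-1$ respectively. Symmetrization gives an isomorphism
\[ \mathcal W\cong\bigoplus_{r,r'}\Sym^rH'\otimes\Sym^{r'}H'' \]
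which is compatible with all these actions.

Let $\zeta$ be central in $U(\g)$. It acts on $\K\otimes M$ through a $\g$-invariant element $\hat\zeta\in\mathcal W\otimes U(\g)$ which is killed by $\ad\omega$ and $\ad\Delta$. Hence $\hat\zeta=\sum_r\zeta_r$ with $\zeta_r\in\Sym^rH'\otimes\Sym^rH''\otimes U(\g)$, and every $\zeta_r$ has the same invariance properties. Let $\omega',\Delta'$ denote the action of $\ad\omega,\ad\Delta$ on the factor $\Sym^rH'$ alone. Then $[\ad\omega,\Delta']=[\ad\Delta,\omega']=r$ and $[\ad\Delta,\Delta']=0$, so that
\[ \ad\omega\,\ad\Delta\,(\omega'\Delta'\zeta_r)=r^2\zeta_r. \]
The element $y=\sum_{r>0}r^{-2}\omega'\Delta'\zeta_r$ is even and $\g$-invariant, and it preserves the bidegree. We obtain $\hat\zeta-\zeta_0=\tau(y)$, where $\zeta_0$ is central in $U(\g)$ and acts on $M$ alone.

The map $\tau(y)$ vanishes on the cohomology of $\omega$. By lemma \ref{lem:ber} the eigenvalue of $\zeta_0$ on $M$ is therefore the eigenvalue of $\zeta$ on $\Gamma^-$. Choose $\zeta$ with different eigenvalues on $\Gamma^-$ and $\Gamma'$. Then $\tau(y)$ is invertible on $\pr_{\Gamma'}(\K\otimes M)$, and lemma \ref{lem:higman}(1) applies.
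\end{proof}

\section{The summands outside the diagonal block}

\subsection{Rows of tiles}\label{sec:tiles} A \emph{row over $\Gamma$} is a horizontal sequence of squares, indexed by $i\in\Z$, whose edges have labels in $\{0,1,2\}$. Square $i$ has the label $\Gamma(i+1)$ on top, $\alpha_i$ on the left, $\alpha_{i+1}$ on the right and
\[ \Gamma'(i)=\Gamma(i+1)+\alpha_i-\alpha_{i+1} \]
at the bottom. The edges with label $1$ are joined in pairs inside each square. There is a choice only if all four labels are $1$:
\begin{center}
\begin{tikzpicture}
\draw (0,0) rectangle (1,1);
\draw[very thick] (0,.5) to[out=0,in=90] (.5,0);
\draw[very thick] (.5,1) to[out=270,in=180] (1,.5);
\node at (.5,-.35) {straight};
\draw (3,0) rectangle (4,1);
\draw[very thick] (3,.5) to[out=0,in=270] (3.5,1);
\draw[very thick] (3.5,0) to[out=90,in=180] (4,.5);
\node at (3.5,-.35) {turning};
\end{tikzpicture}
\end{center}
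We require that almost all tiles are straight and that $\sum_i(\alpha_i-1)=0$. A row $t$ defines a matching from $\Gamma$ to $\Gamma'$ and hence a functor $G^t$. If $\Gamma'$ has more than $n$ circles, we put $G^t=0$. With $x_+=\max(x,0)$ define
\[ |t|=\#\{\text{turning tiles}\}+\sum_i(\alpha_i-\Gamma'(i))_+,\qquad\kappa(t)=\sum_i(\alpha_{i+1}-\alpha_i)_+. \]
The row is \emph{diagonal} if all $\alpha_i$ are $1$, that is, if $\Gamma'=\Gamma^-$. Otherwise $\alpha$ takes both values $0$ and $2$, so $\kappa(t)\geq2$. For a given module $M$ and a given value of $|t|$ only finitely many $G^tM$ are nonzero.

\begin{prop}\label{prop:tiles} On $\Gamma$ there is an isomorphism of functors
\[ \K_s\otimes-\ \cong\ \bigoplus_t\binom{\kappa(t)}{s-|t|}G^t, \]
where $t$ runs over all rows over $\Gamma$.
\end{prop}

\begin{proof} The left side is the direct sum over all blocks $\Gamma',\Gamma''$ of the functors
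\begin{equation}\label{eq:inter} \pr_{\Gamma'}\big(\Sym^sV\otimes\pr_{\Gamma''}(\Lambda^{s+\delta}V^\vee\otimes-)\big). \end{equation}
By (G1), (G4) and corollary \ref{cor:KS} it suffices to compute these on the classes of the Kac modules. There $F_i=f_i'+f_i''$, where $f_i'$ moves an element of $I_\times$ from $i$ to $i+1$ and $f_i''$ moves an element of $I_\circ$ from $i+1$ to $i$. So $e^{zF_i}=(1+zf_i')(1+zf_i'')$, and similarly for $E_i$. The classical Pieri rules for $GL(m)\times GL(n)$ now say that $\sum_sz^s\Sym^sV$ and $\sum_s\Lambda^sV^\vee$ act as the ordered products
\[ \cdots e^{zF_{i+1}}e^{zF_i}\cdots\qquad\text{and}\qquad\cdots e^{E_{i+1}}e^{E_i}\cdots. \]
Since $E_i$ commutes with $F_{i'}$ for $i\neq i'$, their composite is $\cdots T_{i+1}T_i\cdots$ with $T_i=e^{zF_i}e^{E_i}$.

The factor $T_i$ changes the values $(\alpha_i,\Gamma(i+1))$ at the vertices $i,i+1$ into values $(\Gamma'(i),\alpha_{i+1})$ with the same sum. It is the identity if the sum is $0$ or $4$. For the sums $1$ and $2$ we compute it from (G1) and (G4). In the tables the rows give the input, and $C$ and $D$ denote a lower and an upper arc.
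\[ \begin{array}{c|cc} & (1,0)&(0,1)\\\hline (1,0)&1&z\\ (0,1)&1&1+z\end{array}\qquad
\begin{array}{c|ccc} &(2,0)&(1,1)&(0,2)\\\hline (2,0)&1&zC&z^2\\ (1,1)&D&1+zCD&z(1+z)D\\ (0,2)&1&(1+z)C&(1+z)^2\end{array} \]
The table for the sum $3$ is the first one with $(2,1),(1,2)$ in place of $(1,0),(0,1)$. So the tile $i$ has the weight $z^{(\alpha_i-\Gamma'(i))_+}(1+z)^{(\alpha_{i+1}-\alpha_i)_+}$, with an additional factor $z$ if it is turning. The exponent of $F_i$ exceeds that of $E_i$ by $\alpha_i-\Gamma'(i)$. Since $\sum_i(\Gamma'(i)-1)=\delta$, the terms which belong to $\K$ are those with $\sum_i(\alpha_i-1)=0$.
\end{proof}

\subsection{The diagonal rows} Let $\Gamma$ have atypicality $a$. In a diagonal row $t$ number the straight and turning tiles by their lower vertices in the reduced diagram, and let $I$ be the set of turning tiles. Then $G^t=U_I$, $\kappa(t)=0$ and $|t|=|I|+n-a$. Hence
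\[ \U_s:=\pr_{\Gamma^-}(\K_{s+n-a}\otimes-)\ \cong\ \bigoplus_{|I|=s}U_I. \]
The set $I$ records the exponents of the $E_i$, so $U_I$ is one of the functors \eqref{eq:inter}. The maps $\omega$ and $\Delta$ add and remove one factor $V^\vee$, which changes one of these exponents by one. Therefore
\[ \omega=\sum_i\omega_i,\quad\omega_i:U_I\to U_{I\cup i},\qquad\Delta=\sum_i\Delta_i,\quad\Delta_i:U_I\to U_{I\setminus i}, \]
where $\omega_i=0$ if $i\in I$ and $\Delta_i=0$ if $i\notin I$. Components with different indices anticommute. Let $L$ be irreducible. By lemma \ref{lem:nat}(2) the $\E$-object $\U L$ is minimal. By lemma \ref{lem:elem} all $\omega_i$ and $\Delta_i$ raise the degree on $\U L$ by at least one.

\begin{lem}\label{lem:S} $N\K_{j+1}\cong S^j$.
\end{lem}

\begin{proof} The endomorphisms of a mixed tensor space are spanned by walled Brauer diagrams \cite{CW}. A diagram with two contractions vanishes on $\K_{j+1}$. So $\End(\K_{j+1})$ is spanned by $1$ and $N$, and $\K_{j+1}$ is indecomposable since $N^2=0$.

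The only leaf of $\one$ is $-\delta$. Hence $\K_{j+1}$ equals its nonzero summand $U_I\one$, where $I=[-\delta,j-\delta]$. The endomorphism which maps the top onto the socle is nilpotent, so it is a nonzero multiple of $N$. Thus $N\K_{j+1}=L(\nu(I))$. The weight diagram of this module has crosses at $-\delta,\ldots,-1$ and $\vee$'s at $1-m,\ldots,-\delta-1$ and $j$. This is the diagram of $S^j$.
\end{proof}

\begin{proof}[Proof of theorem \ref{A}] Let $\Gamma'\neq\Gamma^-$. Proposition \ref{prop:free}, lemma \ref{lem:S} and \eqref{eq:free} give in the split Grothendieck group
\[ \sum_sz^s[\pr_{\Gamma'}(\K_s\otimes M)]=(1+z)^2\sum_jz^j[\pr_{\Gamma'}(S^j\otimes M)]. \]
By proposition \ref{prop:tiles} the left side is $\sum_tz^{|t|}(1+z)^{\kappa(t)}[G^tM]$, summed over the rows with bottom $\Gamma'$. Now divide by $(1+z)^2$. Finally $X_h=N\U_{h+1}$, which is zero if $a=0$ or $h<0$.
\end{proof}

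\begin{example} Let $m=n\geq2$, $M=S^i$ and $i\geq j\geq1$. Every maximal interval on which $\alpha\neq1$ produces an upper arc, and $S^i$ has two leaves. So a contributing row has two such intervals, with the values $2$ and $0$ in either order. They have the same length $w\geq1$ and are preceded by $u_1$ and $u_2$ turning tiles. There are no lower arcs, $\kappa(t)=2$ and $|t|=u_1+u_2+w$. We recover the $j(j+1)$ irreducible summands of atypicality $n-2$ listed in \cite[Section 7]{HW}.
\end{example}

\section{The diagonal part: Loewy layers}

In the next three sections $L=L(\lambda)$ lies in a block $\Gamma$ of atypicality $a\geq1$. Its leaves are $p_1<\ldots<p_\ell$. Any two of them differ by at least $2$.

\subsection{Removing a cup} Fix $k\in\Z$. If $k$ is an end of $J$, then $U_J=C_kU_J^k$ for a unique diagram functor $U_J^k$. By (G1) we have $D_kU_{k+1}=D_{k+1}$ and $D_kU_{k+1}U_k=D_k$. This gives
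\begin{equation}\label{eq:TL}
\begin{gathered} D_kU_J=U_J^k\langle-1\rangle\oplus U_J^k\langle1\rangle,\qquad D_kU_{J\setminus k}=U_J^k=D_kU_{J\cup\{k+1\}},\\
D_kU_I=U_{\tilde I}D_{k+1}\quad\text{if }k\notin I,\ k+1\in I.\end{gathered}
\end{equation}
Here $\tilde I$ is obtained from $I$ by deleting $k,k+1$ from $\Z$ and lowering all larger integers by $2$. Every finite set is covered by exactly one of these four cases. The matchings of the $U_J^k$ are distinct from each other. They are also distinct from those of the $U_{\tilde I}D_{k+1}$, which have the upper arc $(k+1,k+2)$.

Let $P_s=\bigoplus_JU_J^k$, summed over the sets $J$ of size $s$ with end $k$. Let $\iota:P_s\langle-1\rangle\to D_k\U_s$ and $\pi:D_k\U_s\to P_s\langle1\rangle$ be the inclusion and the projection given by \eqref{eq:TL}. We filter $X=X_hL\subset\U_{h+1}L$ by
\[ X^{\geq d}=X\cap(\U_{h+1}L)^{\geq d+1}. \]
The layers of this filtration are semisimple.

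\begin{prop}\label{prop:cup}
\begin{enumerate}
\item $g=\pi N\iota$ is an automorphism of the functor $P_s$.
\item There is an isomorphism of filtered modules
\[ D_kX_hL\ \cong\ P_{h+1}L\ \oplus\ X_{h-1}(D_{k+1}L), \]
where the last term is formed in a suitable block of atypicality $a-1$.
\item $X^{\geq d}=N\big((\U_{h+1}L)^{\geq d-1}\big)$.
\end{enumerate}
\end{prop}

\begin{proof} Consider the $\E$-objects $W_s=D_k\U_sL$ and $W'_s=\U_{s-1}D_{k+1}L$. We first show that they are stably isomorphic. Suppose that $F_i$ maps $\Gamma$ to $\Gamma_1$, and let $M\in\Gamma$. Project the isomorphism $V\otimes\K\otimes M\cong\K\otimes V\otimes M$ to $\Gamma_1^-$. By proposition \ref{prop:free} we get a stable isomorphism between
\[ F_{i-1}\pr_{\Gamma^-}(\K\otimes M)\quad\text{and}\quad\pr_{\Gamma_1^-}(\K\otimes F_iM). \]
The same holds for $E_i$. Now $D_{k+1}$ is a product of such functors: move the free vertex $k+2$ to the left past the crosses and circles until it is next to the free vertex $k+1$, and then join the two by an arc. Lowering all indices in this product by one gives the functor $D_k$ on $\Gamma^-$. This proves the claim.

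Since $W'$ is minimal, lemma \ref{lem:higman} gives $W\cong W'\oplus\E\otimes P'$ for some $P'$. On the other hand \eqref{eq:TL} gives a decomposition of graded modules
\begin{equation}\label{eq:W} W_s=W'_s\oplus P_{s+1}L\oplus P_{s-1}L\oplus P_sL\langle-1\rangle\oplus P_sL\langle1\rangle. \end{equation}
By \eqref{eq:free} and induction on $s$ we get $P'_s\cong P_sL$. So in the semisimple category obtained by dividing out the radical morphisms, the image of $N$ on $W_s$ is isomorphic to $P_sL$. But $N$ raises degrees by at least $2$. By lemma \ref{lem:elem} all its components with respect to \eqref{eq:W} other than $g_L$ are radical. Hence $g_L$ is invertible. This holds for all irreducible $L$, and (1) follows by exactness.

We now repeat the splitting with filtrations. Grade $\E\otimes PL\langle-1\rangle$ by giving $\omega$ and $\Delta$ the degree $1$. The map $\iota$ extends to a filtered $\E$-linear map $\hat\iota:\E\otimes PL\langle-1\rangle\to W$. By lemma \ref{lem:elem} the map $y=1\otimes g_L^{-1}\pi$ in the opposite direction lowers degrees by at most $2$. So $\tau(y)$ is filtered. The composite $\tau(y)\hat\iota$ is the identity modulo the augmentation ideal of $\E$, so it is unipotent and has a filtered inverse. Therefore
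\[ W\cong\E\otimes PL\langle-1\rangle\ \oplus\ W'' \]
as filtered $\E$-objects.

A filtered idempotent on a graded module is conjugate to its part of degree zero by a filtered automorphism. Thus $W''_s$ is isomorphic as a filtered module to a graded summand of $W_s$. By \eqref{eq:W} and the Krull-Schmidt theorem this summand is isomorphic to $W'_s$. Since $W''$ is stably isomorphic to $W'$, lemma \ref{lem:higman}(2) gives an isomorphism of $\E$-objects $W''\cong W'$. Each $W'_s$ is a sum of elementary modules without shifts. So by lemma \ref{lem:elem} this isomorphism and its inverse are filtered.

Taking the image of $N$ gives (2). The same argument gives (2) for the filtration on the right side of (3), which is contained in $X^{\geq d}$. By induction on $a$ the two filtrations agree after applying any $D_k$. Hence they agree.
\end{proof}

\subsection{The layers} Let $I\subset\Z$ be finite. A cup $(u,v)$ of a weight $\nu$, where $u<v$, is \emph{rising} if $u\notin I$ and $v\in I$. It is \emph{falling} if $u\in I$ and $v\notin I$. Order the cups by their right ends. Let $\mathcal I_h(\lambda,\nu)$ be the set of all $I$ of size $h+1$ with the following two properties.
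\begin{enumerate}
\item Not all cups of $\nu$ are rising, and the first one which is not rising is falling.
\item Gluing the cup diagram of $\nu$ below $U_I$ gives the cup diagram of $\lambda$ and some number $c(I)$ of circles.
\end{enumerate}

\begin{thm}\label{thm:layers} Let $h\geq0$. The module $X=X_hL$ satisfies
\begin{equation}\label{eq:layers} \sum_dq^d\,[X^{\geq d}/X^{\geq d+1}:L(\nu)]=\sum_{I\in\mathcal I_h(\lambda,\nu)}(q+q^{-1})^{c(I)-1}, \end{equation}
where all $c(I)\geq1$. The layers vanish for $|d|>\min(h,\ell-1)$, and the Loewy length of $X$ is $2\min(h,\ell-1)+1$.
\end{thm}

\begin{proof} We use induction on $a$; for $a=0$ or $h=-1$ both sides of \eqref{eq:layers} are zero. The first cup of $\nu$ has the form $(k,k+1)$. The left side is the graded multiplicity of $D_kL(\nu)$ in $D_kX$, which we compute with proposition \ref{prop:cup}(2). By (G3) the summand $P_{h+1}L$ contributes the sets $I$ for which $(k,k+1)$ is falling. For these sets the cup $(k,k+1)$ closes up to a circle, and this circle is removed. By the last formula in \eqref{eq:TL} and by induction, $X_{h-1}(D_{k+1}L)$ contributes the sets for which $(k,k+1)$ is rising.

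The maximal number of runs of an admissible set of size $h+1$ is $r=\min(h+1,\ell)$. Since $c(I)\leq r$, the layers vanish for $|d|\geq r$, and the Loewy length is at most $2r-1$. Conversely let $J$ be such a set with $r$ runs and let $k$ be an end of $J$. Then $D_kX$ has the summand $U_J^kL$ of Loewy length $2r-1$. The exact functor $D_k$ preserves semisimplicity, so it does not increase Loewy lengths.
\end{proof}

\begin{cor}\label{cor:kostant} If $\lambda$ has one leaf and $h\geq0$, then $X_hL$ is irreducible. Its reduced diagram is obtained by moving the last $\vee$ of $\lambda$ by $h$ steps to the right.
\end{cor}

\begin{proof} It is a nonzero semisimple submodule of $U_{[p_1,p_1+h]}L$.
\end{proof}

\section{The diagonal part: the socle}

\begin{lem}\label{lem:inj} Let $J$ be admissible with end $k$. Then $D_k\omega_k$ is injective on $D_kU_{J\setminus k}L$, and $D_k\Delta_{k+1}$ is injective on $D_kU_{J\cup\{k+1\}}L$.
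\end{lem}

\begin{proof} By lemma \ref{lem:nat}(2) the off-diagonal entries of the automorphism $g_L$ are radical. So its diagonal entry $\sum_{i\in J}\pi\omega_i\Delta_i\iota$ on $U_J^kL$ is invertible. The $i$-th term factors naturally through $D_kU_{J\setminus i}$. By \eqref{eq:TL} and lemma \ref{lem:nat}(2) it is radical unless $i=k$. Hence $\pi\omega_k:D_kU_{J\setminus k}L\to U_J^kL$ is surjective. Both modules have the same dimension, so it is bijective. The second statement follows in the same way from $N=-\Delta\omega$.
\end{proof}

Let $I$ be admissible. We call a leaf $p$ of $\lambda$ \emph{idle} if $p-1$ and $p$ both lie outside $I$ or both lie in $I$. To \emph{activate} it means to add $p$ to $I$ in the first case and to remove $p-1$ from $I$ in the second case. In the first case $p$ is a leaf of $\nu(I)$, and in the second case $p-2$ is a leaf of $\nu(I)$. An admissible set without idle leaves is \emph{saturated}.

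For saturated $J$ let $R$ be the set of isolated points of $J$ and $H$ the set of isolated points of $\Z\setminus J$. Let $A_J$ be the exterior algebra on generators $\theta_u$, $u\in R\cup H$, modulo all products $\theta_u\theta_{u+1}$. Put
\[ Q_J=A_J\Big/\Big(\sum_{u\in R}\theta_u,\ \sum_{u\in H}\theta_u\Big). \]
We grade these algebras by $\deg\theta_u=-1$ for $u\in R$ and $\deg\theta_u=1$ for $u\in H$.

\begin{thm}\label{thm:socle} The socle and the top of $X_hL$ are isomorphic to
\begin{equation}\label{eq:socle} \bigoplus_{J\text{ saturated}}\dim(Q_J)_{h+1-|J|}\cdot L(\nu(J)). \end{equation}
\end{thm}

\begin{proof} Every $\nu(I)$ agrees with $\lambda$ to the left of $p_1$. The reduced diagram of $Ber^{-1}\otimes L$ does not, so this module is not in the socle of $\U L$. By lemma \ref{lem:ber} the socle of $X_hL$ is therefore the common kernel of $\omega$ and $\Delta$ on $\soc(\U_{h+1}L)$.

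Let $e_I:L(\nu(I))\to U_IL$ be the inclusion of the socle. Its degree is the number of runs of $I$, and this is the highest degree in $U_IL$. Since $\omega_i$ and $\Delta_i$ raise degrees, they kill $e_I$ unless they lead to an admissible set with more runs, that is, unless they activate an idle leaf $p$. In that case they do not kill $e_I$. This follows from lemma \ref{lem:inj} with $k=p$ or $k=p-2$, because $D_kL(\nu(I))\neq0$. So they send $e_I$ to a nonzero multiple of $e_{I'}$, where $I'$ is the new set. In particular $\nu(I)=\nu(I')$.

Activating one leaf does not change the state of any other leaf. Activating all idle leaves of $I$ thus gives a saturated set $J$. The sets $I$ which lead to a given $J$ are the symmetric differences $J\triangle Z$, where $Z\subset R\cup H$ contains no two consecutive integers. On the span of the corresponding $e_I$ only the $\omega_u$ for $u\in R$ and the $\Delta_u$ for $u\in H$ act nontrivially, and they anticommute. Their transposes make the dual of this span a free $A_J$-module of rank one with generator $e_J^*$. The dual of the common kernel of $\omega$ and $\Delta$ is therefore $Q_J$. Finally $|J\triangle Z|=|J|+\sum_{u\in Z}\deg\theta_u$. The top is isomorphic to the socle by $^*$-duality.
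\end{proof}

\section{The diagonal part: indecomposability}

\subsection{Endomorphisms} Let $h\geq0$ and $X=X_hL$. We call $k\in\Z$ \emph{good} if $k+1$ is not a leaf of $\lambda$. By proposition \ref{prop:cup}(1) the maps $N\iota$ and $\pi$ give for every $k$ a decomposition of functors
\begin{equation}\label{eq:functor} D_kX_h=\bigoplus_IU_I^k\ \oplus\ \Phi_k, \end{equation}
where $I$ runs over the sets of size $h+1$ with end $k$. If $k$ is good, then $\Phi_kL=0$ by proposition \ref{prop:cup}(2).

Fix $e\in\End(X)$. For admissible $I$ let $c(I,k)$ be the unique eigenvalue of the diagonal entry of $D_ke$ on $U_I^kL$.

\begin{lem}\label{lem:link} Let $J$ be admissible with distinct ends $k$ and $l$, where $k$ is good. Then
\begin{enumerate}
\item[(a)] $c(J,k)=c(J,l)$ if $|J|=h+1$,
\item[(b)] $c(J\setminus l,k)=c(J\setminus k,l)$ if $|J|=h+2$,
\item[(c)] $c(J\cup\{l+1\},k)=c(J\cup\{k+1\},l)$ if $|J|=h$.
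\end{enumerate}
\end{lem}

\begin{proof} Write the claim as $c(I,k)=c(I',l)$. Let $D$ be the functor with the two upper arcs $(k,k+1)$ and $(l,l+1)$ and no lower arcs. It factors as $D\cong D'D_k\cong D''D_l$. Let $Z$ be obtained from $U_J$ by removing the lower arcs $(k,k+1)$ and $(l,l+1)$. By \eqref{eq:TL} both $D'U_I^k$ and $D''U_{I'}^l$ are isomorphic to $Z^{\oplus\mu}$, where $\mu=2$ in case (a) and $\mu=1$ otherwise. So \eqref{eq:functor} for $k$ and for $l$ exhibits $Z^{\oplus\mu}$ in two ways as a summand of $DX_h$. Let $(\iota_1,\pi_1)$ and $(\iota_2,\pi_2)$ be the corresponding inclusions and projections.

The kernel of $\pi_1$ is the sum of $D'\Phi_k$, which vanishes on $L$, and of diagram functors which by \eqref{eq:TL} are different from $Z$. By lemma \ref{lem:nat}(2) the maps $(1-\iota_1\pi_1)\iota_2$ and $\pi_2(1-\iota_1\pi_1)$ are radical at $L$. Modulo radical maps we get
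\[ \pi_2(De)\iota_2\equiv(\pi_2\iota_1)\,\big(\pi_1(De)\iota_1\big)\,(\pi_1\iota_2),\qquad1\equiv(\pi_2\iota_1)(\pi_1\iota_2). \]
So $\pi_1(De)\iota_1$ and $\pi_2(De)\iota_2$ are conjugate modulo the radical. The first has the single eigenvalue $c(I,k)$, and the second has the single eigenvalue $c(I',l)$.
\end{proof}

Put $p=p_\ell$ and $I_0=[p,p+h]$. All $k\geq p$ are good. Every other admissible set of size $h+1$ has maximum less than $p+h$.

\begin{lem}\label{lem:const} We have $c(I,k)=c(I_0,p+h)$ for every admissible $I$ of size $h+1$ and every good end $k$ of $I$.
\end{lem}

\begin{proof} First let $b=\max I\geq p$. By (a) the number $c(I,k)$ is the same for all ends $k$; call it $c_I$. If $I\neq I_0$, we construct $I'$ with $c_{I'}=c_I$ and $\max I'=b+1$. If $I$ has a second end $l$, apply (b) to $J=I\cup\{b+1\}$ and its ends $b+1$ and $l$. Otherwise $I$ is an interval which starts at a leaf $\leq p-2$, and we apply (c) to $J=I\setminus\{p-1\}$ and its ends $b$ and $p-2$. By descending induction on $b$ we get $c_I=c_{I_0}$.

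Now let $\max I<p$. Since $k$ is good, $k\neq p-1$. So $I\cup p$ is admissible with the ends $p$ and $k$, and (b) reduces the claim to the first case.
\end{proof}

\subsection{The exceptional summand}

\begin{lem}\label{lem:special} Let $I$ be admissible and suppose that $\nu(I)$ has no good leaf. Then $\ell=2r$ is even and
\[ I=[p_1,p_2-1]\cup[p_3,p_4-1]\cup\ldots\cup[p_{2r-1},p_{2r}-1]. \]
\end{lem}

\begin{proof} An idle leaf $p_i$ would give the good leaf $p_i$ or $p_i-2$ of $\nu(I)$. So $I$ is saturated. Every end $b$ of $I$ is a leaf of $\nu(I)$, so $b+1$ is a leaf of $\lambda$. Hence the leaves of $\lambda$ are exactly the integers $u$ such that one of $u-1,u$ lies in $I$ and the other does not.
\end{proof}

\begin{prop}\label{prop:indec} If $X$ is decomposable, then $\ell=2$ and $p_2-p_1=h+1$, and $X$ is the direct sum of $L(\nu([p_1,p_2-1]))$ and an indecomposable module.
\end{prop}

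\begin{proof} The module $D_{p+h}X=U_{I_0}^{p+h}L$ is irreducible. So in a decomposition of $X$ into indecomposable modules exactly one summand is not killed by $D_{p+h}$. Let $Y\neq0$ be the sum of the others and let $e$ be the projection to $Y$. Then $c(I_0,p+h)=0$. Let $k$ be good. By lemma \ref{lem:const} all diagonal entries of the idempotent $D_ke$ are radical. Modulo the radical it is a tuple of idempotent matrices of trace zero, so $D_ke=0$. Thus \emph{no composition factor of $Y$ has a good leaf}.

The socle of $Y$ lies in the socle of $\U_{h+1}L$. By lemma \ref{lem:special} it is $L(\nu)$, where $\nu=\nu(I)$ for the set $I$ displayed there, and $|I|=h+1$. No other summand of $\U_{h+1}L$ has socle or top $L(\nu)$. So $Y$ embeds into the elementary module $U_IL$ of rank $r$.

We claim that $Y=L(\nu)$. Otherwise, by rigidity, $Y$ has a composition factor $L(\nu')$ which occurs in $U_IL$ in degree $r-1$. By (G3), gluing $\nu'$ below $U_I$ gives $\lambda$ and exactly $r-1$ circles. So some lower arc $(b,b+1)$ is not a cup of $\nu'$. Then $(b-1,b+2)$ is not a cup of $\nu'$ either. But the lines of $U_I$ join the lower vertices $b-1$ and $b+2$ to the upper vertices $b+1$ and $b+2$, which form a cup of $\lambda$. So in the glued diagram there is a path from $b-1$ to $b+2$ which passes through a lower arc. The other $r-1$ lower arcs must then form one circle each, so they are cups of $\nu'$. Hence the path passes through $(b,b+1)$ only, and $\nu'$ has the cups $(b-1,b)$ and $(b+1,b+2)$. The leaf $b+1$ is good. This contradiction proves the claim.

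The submodule $Y=\soc(U_IL)$ lies in $X^{\geq r-1}$. The composite $eN:\U_{h+1}L\to Y$ factors through the top of $U_IL$, which has degree $-r$. By proposition \ref{prop:cup}(3) the map $e$ therefore kills $X^{\geq2-r}$. Since $e$ is the identity on $Y$, we get $r-1<2-r$. So $r=1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{B}] Parts (2) and (3) are theorems \ref{thm:layers} and \ref{thm:socle}. The condition in proposition \ref{prop:indec} says that $\lambda=\vee^x\wedge^y\vee^w$ with $y+w=h+1$. For $I=[p_1,p_2-1]$ we then have $\nu=\nu(I)=\vee^{x-1}\wedge^{y-1}\vee^{w+1}$, beginning at the same vertex. It remains to show that $L(\nu)$ does split off.

The set $I$ is saturated and $\nu$ has no good leaf. By theorem \ref{thm:socle} and lemma \ref{lem:special} there are nonzero maps $f_1:L(\nu)\to X$ and $f_2:X\to L(\nu)$, and both are unique up to scalars. We show $f_2f_1\neq0$ by induction on $\min(x,y)$.

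Let $\min(x,y)=1$. Then $L(\nu)$ and its dual have one leaf. The module $\pr_\Gamma((S^j)^\vee\otimes L(\nu))$ is dual to $X_h(L(\nu)^\vee)$, so it is irreducible by corollary \ref{cor:kostant}. The adjoint of $f_1$ maps it onto $L$. So $L$ is a summand of $(S^j)^\vee\otimes L(\nu)$, and lemma \ref{lem:trace} gives the claim.

Let $x,y\geq2$. Then $k=p_1-1$ is a leaf of $\nu$, and no admissible set has the end $k$. So $D_kX\cong X_{h-1}(D_{p_1}L)$. The module $D_{p_1}L$ has the parameters $(x-1,y-1,w)$, and $D_kf_1$ and $D_kf_2$ are the corresponding nonzero maps for it. By induction $D_k(f_2f_1)\neq0$.
\end{proof}

\section{The products $S^i\otimes S^j$ and two examples}

\begin{proof}[Proof of theorem \ref{C}] The maximal atypical part of $S^i\otimes S^j$ is $X=X_jS^i$. The leaves of $S^i$ are $-1$ and $i$. Theorem \ref{B} gives the decomposition and the Loewy length. The admissible sets of size $j+1$ are
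\[ I_u=[-1,u-2]\cup[i,i+j-u],\qquad0\leq u\leq j+1. \]
For saturated $J$ we have $Q_J=\CC$ unless $J=\{-1,i\}$. In that case there is one more basis vector, which contributes only for $j=0$. So by theorem \ref{thm:socle} the socle of $X$ consists of the modules with weights $\nu(I_u)$ for $1\leq u\leq j$, namely $[i+j-u,u-1]$, and of $[i-1,i-1]$ if $i=j$.

We now compute the layers. Let $\mu$ be the reduced diagram with $\vee$'s at $1-n,\ldots,-2$, and let $\mu(v)$ have an additional $\vee$ at $v$. Let $b\geq-1$. By (G3), or by \cite[Lemma 4.1]{HW}, the module $C_bL(\mu)$ has top and socle $L(\mu(b))$. Its middle layer consists of the weights $\mu(b+1)$, $\mu(b-1)$ if $b\geq0$, and $\mu(-n)$ if $b=n-3$. The composition factors of $X$ whose last $\vee$ is at $k$ correspond to the composition factors of $D_kX$ all of whose $\vee$'s lie to the left of $k$. We read them off from proposition \ref{prop:cup}(2).

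\emph{The case $k\geq i$.} Here $D_kX=0$ unless $u=i+j-k\geq0$. It is $L(\mu(-1))$ for $u=0$ and $C_{u-2}L(\mu)$ for $1\leq u\leq j$. In the degrees $\pm1$ we get $[k,u-1]$ for $u\geq1$. In degree $0$ we get $[k,u]$, then $[k,u-2]$ if $u\geq2$, and $[k,-1,\ldots,-1]$ if $u=n-1$.

\emph{The case $k=i-1$.} By corollary \ref{cor:kostant} we have $X_{j-1}(D_iS^i)=L(\mu(j-2))$. This gives $[i-1,j-1]$ in degree $0$. If $i=j$, the set $I_{j+1}$ gives a second copy.

\emph{The case $-1\leq k\leq i-2$.} Only $I_{k+2}$ can contribute. For $k=j-1$ it gives $L(\mu(i-2))$, whose last $\vee$ is not to the left of $k$. For $k\leq j-2$ it gives $C_bL(\mu)$ with $b=i+j-k-4\geq k$. The factor $\mu(b-1)$ counts only if $b=k\geq0$. This gives $[i-2,i-2]$ for $i=j\geq2$. The factor $\mu(-n)$ occurs for $k=i+j-1-n$. This gives $[k,-1,\ldots,-1]$ for $i<n\leq i+j$. Both lie in degree $0$.

\emph{The case $k\leq-2$.} This does not occur. In fact, for any atypical $L$ every composition factor of $X_hL$ has a $\vee$ at a vertex $\geq p_1$. Otherwise its last $\vee$ is at some $k<p_1$, and $D_kX_hL=X_{h-1}(D_{k+1}L)$. This forces $k=p_1-1$. The first leaf of $D_{p_1}L$ is at least $k$, so we get a contradiction by induction on $a$.

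The layers of degree $1$ and $-1$ are thus the socle and the top of $M_{ij}$. After removing the irreducible summand, the layer of degree $0$ is the module stated in the theorem. Since $D_k(\rad^2X)\supset\rad^2(D_kX)$, the first case shows that $\rad^2M_{ij}=\soc M_{ij}$. By $^*$-duality $M_{ij}$ is rigid.
\end{proof}

For $n=2$ theorem \ref{C} is the $GL(2|2)$-formula of \cite[Section 5]{HW}. For $n=3$ it reproduces the six products computed in \cite[Section 8]{HW}.

\begin{remark} For $n=4$ the module $[2,2,0,0]$ is a direct summand of $S^3\otimes S^3$. So the exceptions in theorem \ref{B}(1) are not confined to twists and duals of $S^j$, as one would expect from the product decomposition of the Tannaka group stated in \cite{HW2}.
\end{remark}

\subsection{The $GL(2|2)$-case} Every maximal atypical irreducible representation of $GL(2|2)$ is a Berezin twist of some $S^j$. Theorems \ref{A} and \ref{B} therefore cover the product of a singly atypical and a maximal atypical irreducible representation, which is the one case left open in \cite[Section 5]{HW}. Here $a=1$ and $h=j-1$, and for $j\geq1$ the diagonal part is irreducible.

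\subsection{The $GL(3|3)$-case} The rigidity in theorem \ref{C} does not persist for general $L$. Let $L=[2,1,0]$, whose leaves are $-2,0,2$. The maximal atypical part $X$ of $L\otimes S^3$ is indecomposable of Loewy length $5$. For $J=\{-2,0,2\}$ we have $H=\{-1,1\}$, and $(Q_J)_1$ is spanned by $\theta_{-1}$. This gives a copy of $L$ in the socle of $X$ which comes from sets with two runs. It is not contained in $X^{\geq2}\supset\rad^4X$, so $X$ is not rigid.

\end{document}
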